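\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Og}{\mathrm{O}}
\newcommand{\SO}{\mathrm{SO}}
\DeclareMathOperator{\imag}{Im}

\begin{document}

\title{Symmetry types of knots from pairs of involutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the classification, due to Boyle, Rouse and Williams, of finite group actions on knots in the $3$-sphere. After linearization, a dihedral action is generated by two involutions of $\RR^4$, each with a fixed space of dimension $1$, $2$ or $3$. The six unordered pairs of dimensions account for all the dihedral families, and every pair occurs, so there is no list of representations to compile and then prune.

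We also give short proofs that the listed types are distinct and that all of them are realized.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Boyle, Rouse and Williams \cite{BRW} sorted the finite group actions on nontrivial knots into three cyclic and seven dihedral families. The purpose of this paper is to derive their list directly from the way the group moves the points of the knot.

By a \emph{knot} we mean a smooth embedding $K$ of $S^1=\RR/2\pi\ZZ$ in the unit sphere $S^3\subset\CC^2$. Both spheres are oriented. The following notions are those of \cite{BRW}.

\begin{definition}
A knot is \emph{$G$-symmetric} when it is equipped with a faithful smooth action of $G$ on $S^3$ that preserves its image. The group then acts on $S^1$ as well. Two $G$-symmetric knots have the same \emph{type} if, after one of them is relabelled by an automorphism of $G$, the two actions on $S^3$ are conjugate by an orientation-preserving diffeomorphism, and so are the two actions on $S^1$.
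\end{definition}

Let the cyclic group $C_n=\langle\rho\rangle$ and the dihedral group $D_n=\langle\rho,\sigma\rangle$, of orders $n$ and $2n$, act on $S^1$ by
\[ \rho(t)=t+2\pi/n,\qquad \sigma(t)=-t. \]
To specify a type, it remains to give an action on $S^3$. Tables \ref{tab:C} and \ref{tab:D} do this, with $\zeta=e^{2\pi i/n}$ and $a,b\in\ZZ/(n)$. They are the tables of \cite{BRW} written in coordinates. The six types of order $2$, which are tabulated separately there, appear here in the last columns as the cases $C_2$ and $D_1$.

\begin{table}[ht]
\centering\small\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|l|l|c|}\hline
Name & $\rho(z,w)$ & Conditions & $n=2$\\ \hline
GFPer--$(a,b)$ & $(\zeta^a z,\zeta^b w)$ & $\gcd(a,b,n)=1$, \ $a,b\ne0$ & F2P\\
Per--$(a)$ & $(\zeta^a z,w)$ & $\gcd(a,n)=1$ & 2P\\
RRef--$(a)$ & $(\zeta^a z,-\bar w)$ & $\gcd(a,n)=1$, \ $n$ even & SPAc\\ \hline
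\end{tabular}
\medskip
\caption{The types for $C_n$, $n\ge2$.}\label{tab:C}
\end{table}

\begin{table}[ht]
\centering\small\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|l|l|l|l|c|}\hline
$(p,q)$ & Name & $\rho(z,w)$ & $\sigma(z,w)$ & Conditions & $n=1$\\ \hline
$(2,2)$ & SIFP--$(a,b)$ & $(\zeta^a z,\zeta^b w)$ & $(\bar z,\bar w)$ & $\gcd(a,b,n)=1$, \ $a,b\ne0$ & \\
 & SIP--$(a)$ & $(\zeta^a z,w)$ & $(\bar z,\bar w)$ & $\gcd(a,n)=1$ & SI\\
$(1,1)$ & SNAP--$(a)$ & $(\zeta^a z,w)$ & $(\bar z,-w)$ & $\gcd(a,n)=1$ & SNAc\\
$(2,1)$ & SNASI--$(a)$ & $(\zeta^a z,-\bar w)$ & $(\bar z,\bar w)$ & $\gcd(a,n)=1$, \ $n$ even & \\ \hline
$(3,3)$ & DihB & $(\zeta z,w)$ & $(\bar z,w)$ & & 2R\\
$(3,2)$ & DihD & $(\zeta z,-\bar w)$ & $(\bar z,w)$ & $n$ even & \\
$(3,1)$ & DihF & $(\zeta z,-w)$ & $(\bar z,w)$ & $n$ even & \\ \hline
\end{tabular}
\medskip
\caption{The types for $D_n$, $n\ge1$. The fixed spaces of $\sigma$ and $\rho\sigma$ in $\RR^4$ have dimensions $p$ and $q$.}\label{tab:D}
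\end{table}

The main theorem is the classification.

\begin{theorem}[\cite{BRW}]\label{thm:main}
For a finite group $G\ne1$, every nontrivial $G$-symmetric knot has one of the types in Tables \ref{tab:C} and \ref{tab:D}. The types 2R, DihB, DihD and DihF do not occur for prime knots.
\end{theorem}

The whole proof is in Sections \ref{sec:notation}--\ref{sec:dihedral}. The point is to generate $D_n$ by the involutions $\sigma$ and $\rho\sigma$. Each fixes a point of the knot, so neither acts as $-I$, and it follows that they act as reflections on a common plane. The pair $(p,q)$ then dictates the form of the action on the orthogonal plane.

Two further statements from \cite{BRW} show that the classification is sharp. We prove them in Sections \ref{sec:distinct} and \ref{sec:examples}. Neither is used for Theorem \ref{thm:main}.

\begin{theorem}[\cite{BRW}]\label{thm:distinct}
The only coincidences among the listed types are those within a single row, for a fixed $n$, that are generated by $a\sim-a$ in the one-parameter rows and by $(a,b)\sim(b,a)\sim(-a,-b)$ in the two-parameter rows.
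\end{theorem}

\begin{theorem}[\cite{BRW}]\label{thm:exist}
Every listed type is the type of a nontrivial knot. Apart from 2R, DihB, DihD and DihF, every listed type is the type of a prime knot.
\end{theorem}

\subsection{Relation to prior work}

Partial classifications were given by Gr\"unbaum and Shephard \cite{GS}, for isometries of $\RR^3$, and by Luo \cite{Luo}. The only earlier proof of the full classification that we know is that of \cite{BRW}. It starts by linearizing the action using the theorem of Dinkelbach and Leeb \cite{DL}, and so does ours. Remark \ref{rem:necessary} explains why an input of this kind is unavoidable.

After that step, \cite{BRW} enumerates twelve families of faithful dihedral representations by a case analysis that is left to the reader. It excludes six of them, and determines the parameter in three others by means of linking numbers and rotation numbers. Here Lemma \ref{lem:plane} replaces the enumeration, and the parameter is controlled by one orbit or by one integral. We need no character theory, no separate appeal to the Smith conjecture, no conjugacy theory for circle diffeomorphisms, and no separate treatment of groups of order $2$. Our handling of the cyclic case and of composite knots is essentially that of \cite{BRW}.

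Both of our tools are classical. Lemma \ref{lem:plane} is a variant of Jordan's analysis of a pair of subspaces \cite{Jordan}; see also \cite{Halmos}. Integrating a function against a trigonometric polynomial with the same sign changes is the device behind the Sturm--Hurwitz theorem \cite{Hurwitz}.

For Theorem \ref{thm:distinct}, both papers quote an unoriented rigidity theorem and must then deal with orientations. Lemma \ref{lem:chiral} does this without the equivariant transversality and the unknotting theorem of Freedman and Luo \cite{FL} that are used in \cite{BRW}.

For Theorem \ref{thm:exist}, we keep the torus knots of \cite{BRW} and use a variant of its connected sums, but we replace its amphichiral family by Turk's head knots. The primality and the symmetries of these knots are known: see the survey \cite{DS}, the commuting involutions in \cite{Saurabh}, and the dihedral symmetry groups in \cite{Stang}. We use a parametrization, in the spirit of \cite{LO,KP}, from which the type can be read off.

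\section{Notation and conventions}\label{sec:notation}

We use the same letter for a group element and the map by which it acts on $S^3$, and for a knot and its image. A \emph{reflection} of a Euclidean space is an orthogonal involution whose fixed space has codimension $1$. \emph{Coordinates} are linear isometries $(z,w)\colon\RR^4\to\CC^2$.

\begin{remark}\label{rem:mirror}
The map $\kappa(z,w)=(z,\bar w)$ reverses orientation. Conjugation by $\kappa$ replaces $b$ by $-b$ in the two-parameter rows and leaves every other entry of the tables unchanged. So if an action agrees with an entry in some coordinates, then it agrees with an entry in positively oriented coordinates. We may therefore ignore the orientation of coordinates while proving Theorem \ref{thm:main}.
\end{remark}

\begin{notation}
For comparison with \cite{BRW}, the representation $v_a$ of that paper is $\CC$ with $\rho z=\zeta^az$ and $\sigma z=\bar z$, up to a rotation of $\CC$. Its restriction to $C_n$ is $w_a$. The remaining summands named there are the real and imaginary axes of our $w$-plane.
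\end{notation}

\section{Reduction to isometries}\label{sec:reduction}

\begin{theorem}[{\cite[Theorem E]{DL}}]\label{thm:DL}
Every smooth action of a finite group on $S^3$ is conjugate by a diffeomorphism to an orthogonal action.
\end{theorem}

\begin{proposition}\label{pr:reduction}
Let $G$ be finite and let $K$ be a nontrivial $G$-symmetric knot. Without changing its type or its knot type, we may assume that $G\subset\Og(4)$, that $G$ is $C_n$ or $D_n$, and that
\begin{equation}\label{eq:sym}
\rho K(t)=K(t+2\pi/n)\qquad\text{and, if $G=D_n$,}\qquad \sigma K(t)=K(-t).
\end{equation}
\end{proposition}

\begin{proof}
Apply Theorem \ref{thm:DL}, composing the conjugating map with a reflection if it reverses orientation. Then reparametrize $K$ at constant speed in the same direction. Since $G$ preserves arc length, it acts on $S^1$ through $\Og(2)$.

If some $g\ne1$ fixed $K$ pointwise, then $K$ would lie in a proper subspace of $\RR^4$, hence in a great $2$-sphere, and would be trivial. So $G$ embeds in $\Og(2)$. A finite subgroup of $\Og(2)$ is generated by a rotation through $2\pi/n$ and at most one reflection, and a shift of the parameter makes that reflection $t\mapsto-t$.
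\end{proof}

We assume this normalization in the next two sections.

\section{Types with cyclic symmetry}\label{sec:cyclic}

\begin{proof}[Proof of Theorem \ref{thm:main} for $G=C_n$]
We use the normal form of an orthogonal matrix. If $\det\rho=1$, then $\rho(z,w)=(\zeta^az,\zeta^bw)$ in suitable coordinates, and $\gcd(a,b,n)=1$ because $\rho$ has order $n$. After exchanging $z$ and $w$ if $a=0$, this is GFPer or Per.

If $\det\rho=-1$, then $n$ is even and $\rho(z,w)=(\zeta^az,-\bar w)$ in suitable coordinates. Suppose that $\zeta^a$ has order $m<n$. Then $\rho^m$ is not the identity, so it is the reflection $(z,w)\mapsto(z,-\bar w)$. A connected set invariant under a reflection must meet the mirror, but $\rho^m$ fixes no point of $K$ by \eqref{eq:sym}. Hence $\gcd(a,n)=1$, and the type is RRef.
\end{proof}

\section{Types with dihedral symmetry}\label{sec:dihedral}

\begin{lemma}\label{lem:plane}
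Let $\sigma,\tau\in\Og(4)$ be involutions other than $\pm I$. There is a plane $\Pi\subset\RR^4$, invariant under both, on which both act as reflections.
\end{lemma}

\begin{proof}
The symmetric matrices $\sigma$ and $h=\sigma\tau+\tau\sigma$ commute, so they have a common orthonormal eigenbasis. Suppose that some basis vector $e$, with $\sigma e=\epsilon e$ and $he=ce$, is not an eigenvector of $\tau$. Let $\Pi$ be the span of $e$ and $\tau e$. Then $\tau$ exchanges these two vectors, and $\sigma(\tau e)=ce-\epsilon\,\tau e$. So both involutions preserve $\Pi$ and have trace $0$ on it.

Otherwise $\sigma$ and $\tau$ are both diagonal, and we need two basis vectors whose signs differ for both. Choose two whose signs differ for $\sigma$. If their signs agree for $\tau$, choose a third with the other sign for $\tau$, and pair it with whichever of the first two differs from it for $\sigma$.
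\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} for $G=D_n$]
Put $\tau=\rho\sigma$, and let $p$ and $q$ be the dimensions of the fixed spaces of $\sigma$ and $\tau$ in $\RR^4$. These involutions fix $K(0)$ and $K(\pi/n)$ respectively, so $p,q\in\{1,2,3\}$. Shifting the parameter by $\pi/n$ replaces $(\sigma,\tau)$ by $(\tau,\rho\sigma\rho^{-1})$, so we may assume that $p\ge q$.

\smallskip
\emph{The form of the action.}
Take $\Pi$ from Lemma \ref{lem:plane}. In a suitable coordinate $z$ on $\Pi$, the reflection $\sigma$ acts by $z\mapsto\bar z$ and the rotation $\rho=\tau\sigma$ acts by $z\mapsto\zeta^az$. On $\Pi^\perp$, each of $\sigma$ and $\tau$ acts as $-I$, as a reflection or as $I$, according as its fixed space in $\RR^4$ has dimension $1$, $2$ or $3$. Choose a coordinate $w$ on $\Pi^\perp$ so that $\sigma w=\bar w$ if $p=2$, and so that $\tau w=-\bar w$ if $(p,q)=(3,2)$. Then
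\[
\rho w=\tau\sigma w=
\begin{cases}
\zeta^bw\ \text{ for some $b$} & \text{if } (p,q)=(2,2),\\
w & \text{if } (p,q)=(1,1)\text{ or }(3,3),\\
-\bar w & \text{if } (p,q)=(2,1)\text{ or }(3,2),\\
-w & \text{if } (p,q)=(3,1).
\end{cases}
\]
In the last two lines $n$ must be even, since $\rho^n=I$. This is Table \ref{tab:D}, except for the conditions on $a$ and $b$. The following three cases cover all six pairs.

\smallskip
\emph{If $p=q=2$}, then $\gcd(a,b,n)=1$ because $\rho$ has order $n$. After exchanging $z$ and $w$ if $a=0$, the type is SIFP or SIP.

\smallskip
\emph{If $q=1$}, then the fixed line of $\tau$ lies in $\Pi$, so $K(\pi/n)\in\Pi$. The $\rho$-orbit of this point has $n$ elements by \eqref{eq:sym}. Hence $\gcd(a,n)=1$.

\smallskip
\emph{If $p=3$}, then $\sigma$ is the reflection in the hyperplane $\imag z=0$. Write $K(t)=(z(t),w(t))$. By \eqref{eq:sym}, the function $\imag z(t)$ is odd, and it vanishes only where $K(-t)=K(t)$, that is, at $0$ and $\pi$. Its product with $\sin t$ therefore has constant sign, and
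\[ \int_0^{2\pi}z(t)\sin t\,dt\ne0. \]
So $c_k=\int_0^{2\pi}z(t)e^{-ikt}\,dt$ is nonzero for $k=1$ or for $k=-1$. The substitution $t\mapsto t+2\pi/n$ gives $c_k=\zeta^{a-k}c_k$, whence $a=\pm1$. Replacing $z$ by $\bar z$ if necessary, we have $a=1$.

\smallskip
\emph{Prime knots.}
The types 2R, DihB, DihD and DihF are those with $p=3$. In that case the $2$-sphere fixed by $\sigma$ meets $K$ only at $K(0)$ and $K(\pi)$. It does so transversely, because $\sigma$ negates the tangent vectors there. Thus $K$ is a connected sum of two knots that are exchanged by $\sigma$. If either were trivial, both would be, and so would $K$. Hence $K$ is not prime.
\end{proof}

\section{Distinguishing the types}\label{sec:distinct}

Theorem \ref{thm:distinct} includes the classification of $3$-dimensional lens spaces, so we quote a classical result of that strength.

\begin{theorem}[de Rham \cite{dR50,dR64}]\label{thm:dR}
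Two elements of $\SO(4)$ of finite order that are conjugate by a diffeomorphism of $S^3$ have the same eigenvalues, counted with multiplicity.
\end{theorem}

It remains to account for orientations.

\begin{lemma}\label{lem:chiral}
Let $\rho(z,w)=(\zeta^az,\zeta^bw)$, where $\gcd(a,b,n)=1$. If $\rho$ commutes with an orientation-reversing diffeomorphism $f$ of $S^3$, then $2a=0$ or $2b=0$ in $\ZZ/(n)$.
\end{lemma}

\begin{proof}
Suppose first that $a$ and $b$ are units. Then $f$ descends to an orientation-reversing diffeomorphism of the lens space $S^3/\langle\rho\rangle$ that induces the identity on $H_1=\ZZ/(n)$. So the linking form equals its own negative. Since it is nondegenerate, $n\le2$.

Otherwise we may assume that $\zeta^b$ has order $m<n$. The circle $Y=\{z=0\}$ is the fixed set of $\rho^m$, so $f=(f_1,f_2)$ preserves $Y$. We can therefore define self-maps of the unit circle by
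\[ g_1(z)=f_1(z,0)/|f_1(z,0)|,\qquad g_2(w)=f_2(0,w). \]
They commute with multiplication by $\zeta^a$ and by $\zeta^b$ respectively. Since $f$ negates the linking number of the circles $\{w=0\}$ and $Y$, we have $\deg g_1\cdot\deg g_2=-1$. Let $g$ be the one of degree $-1$, and let $\xi\in\{\zeta^a,\zeta^b\}$ be the corresponding root of unity. The map $u\mapsto g(u)/u$ has degree $-2$ and is invariant under $u\mapsto\xi u$. Hence the order of $\xi$ divides $2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:distinct}]
The stated coincidences come from conjugation by $(z,w)\mapsto(\bar z,\bar w)$ and $(z,w)\mapsto(w,z)$, both of which lie in $\SO(4)$.

Conversely, suppose that two entries give the same type. The action on the oriented circle determines $n$ and whether we are in Table \ref{tab:C} or Table \ref{tab:D}. It also determines $\rho$: in the subgroup preserving the orientation of $S^1$, this is the element that takes each point to the next point of its orbit. Every element outside that subgroup is conjugate to $\sigma$ or to $\rho\sigma$, so in the dihedral case the two entries have the same $(p,q)$.

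The two matrices for $\rho$ are conjugate by an orientation-preserving diffeomorphism $d$. They have the same eigenvalues. If $\rho$ has a fixed point in $S^3$, this follows by differentiating there. If not, then $\det\rho=1$ and Theorem \ref{thm:dR} applies. The eigenvalues, together with $(p,q)$ in the dihedral case, determine the row, and they determine the parameters up to order and individual signs.

Only the comparison of $(a,b)$ with $(a,-b)$ is left. In that case $\kappa d$, with $\kappa$ as in Remark \ref{rem:mirror}, reverses orientation and commutes with $\rho$. By Lemma \ref{lem:chiral}, $(a,-b)$ equals $(-a,-b)$ or $(a,b)$.
\end{proof}

\section{Examples}\label{sec:examples}

The three constructions below prove Theorem \ref{thm:exist}. We use the following fact: if $A\ge1$ and $\gcd(A,b,n)=1$, then there are arbitrarily large integers $B\equiv b\pmod n$ that are prime to $A$. Indeed, the Chinese remainder theorem lets us also require $B\equiv1$ modulo each prime that divides $A$ but not $n$.

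\subsection{Torus knots}
Given $\gcd(a,b,n)=1$, choose coprime integers $A,B\ge2$ congruent to $a,b$ modulo $n$. The torus knot
\[ K(t)=\tfrac1{\sqrt2}\,(e^{iAt},e^{iBt}) \]
is nontrivial and prime \cite{BZ}. It satisfies \eqref{eq:sym} for $\rho(z,w)=(\zeta^az,\zeta^bw)$ and $\sigma(z,w)=(\bar z,\bar w)$. This realizes SIFP and SIP and, on forgetting $\sigma$, GFPer and Per.

\subsection{Turk's head knots}
We need two standard results. A knot with a reduced alternating diagram having at least one crossing is nontrivial \cite[Chapter 5]{Lickorish}. It is prime if, in addition, every circle in the projection sphere that meets the diagram transversely in two non-crossing points has no crossings on one of its sides \cite[Theorem 1]{Menasco}. A diagram is reduced if the four faces at each crossing are distinct. The second condition holds if no two faces share more than one edge, since the circle must then meet a single edge twice.

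\begin{proposition}\label{pr:turk}
Let $r,s\ge2$ be coprime, and put
\[ v(t)=\bigl(e^{irt},\ \cos st+i\,\sin st\,\cos rst\bigr). \]
Then $K=v/|v|$ is a nontrivial prime knot.
\end{proposition}

\begin{proof}
Normalizing the vector $(e^{i\theta},x+iy)$ parametrizes $S^3\setminus\{z=0\}$ by triples $(\theta,x,y)$. Forgetting the height $y$ is the usual projection to the sphere $\imag w=0$. The projection of $K$ is the immersed curve $(\theta,x)=(rt,\cos st)$.

The map $t\mapsto(e^{irt},e^{ist})$ is a bijection from $S^1$ to the set of pairs $(u_1,u_2)$ of unit complex numbers with $u_1^s=u_2^r$. So $t'\ne t$ has the same projection as $t$ exactly when $e^{irt'}=e^{irt}$ and $e^{ist'}=e^{-ist}\ne e^{ist}$. Such a $t'$ exists exactly when $t=k\pi/(rs)$ for an integer $k$ not divisible by $r$, and it is then unique. The two branches have opposite nonzero slopes $dx/d\theta$ and opposite nonzero heights, so $K$ is embedded and its projection is a diagram. The height at $t$ is $(-1)^k\sin(k\pi/r)$, which has sign $(-1)^{k-\lfloor k/r\rfloor}$. This sign alternates as $k$ runs through the non-multiples of $r$, so the diagram is alternating.

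Over a given $\theta$, the strands lie at the roots $x_1(\theta)\ge\dots\ge x_r(\theta)$ of $T_r(x)=\cos s\theta$, where $T_r(\cos\phi)=\cos r\phi$ defines the Chebyshev polynomial. The critical values of $T_r$ are $T_r(\cos(j\pi/r))=(-1)^j$ for $0<j<r$. Hence $x_j=x_{j+1}$ exactly when $\cos s\theta=(-1)^j$. The layer between $x_j$ and $x_{j+1}$ therefore consists of $s$ faces, each lying over an open $\theta$-interval of length $2\pi/s\le\pi$. There are two more layers, $x>x_1$ and $x<x_r$, each a single face lying over the whole circle.

At a crossing we see two different faces of one layer and one face from each neighbouring layer, so the diagram is reduced. Faces that share an edge lie in neighbouring layers. The set of $\theta$ over which both lie is then a single interval, and over it they are separated by a single edge. The results quoted above now apply.
\end{proof}

Let $n$ be even and $\gcd(a,n)=1$. Take $s=3n/2$, and take $r\ge3$ prime to $3n$ with $r\equiv a\pmod n$. (The factor $3$ ensures that $s\ge2$ when $n=2$.) Write $v(t)=(z,w)$. Since $r$ is odd and $2\pi s/n=3\pi$, we have
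\[ v(t+2\pi/n)=(\zeta^az,-\bar w),\qquad v(-t)=(\bar z,\bar w). \]
So the knot of Proposition \ref{pr:turk} realizes SNASI--$(a)$ and, on forgetting $\sigma$, RRef--$(a)$.

Now let $n\ge1$ be arbitrary and $\gcd(a,n)=1$. Choose an odd $a'\equiv a\pmod n$, and take a prime $D_{2n}$-symmetric knot of type SNASI--$(a')$. The generators of the subgroup $\langle\rho^2,\rho\sigma\rangle\cong D_n$ act by
\[ (z,w)\mapsto(e^{2\pi ia/n}z,w),\qquad (z,w)\mapsto(e^{\pi ia'/n}\bar z,-w). \]
After a rotation of the $z$-plane and a shift of the parameter, this is SNAP--$(a)$.

\subsection{Composite knots}
For the actions DihB, DihD and DihF, the round circle $t\mapsto(e^{it},0)$ satisfies \eqref{eq:sym}. Its point at $t=\pi/(2n)$ has trivial stabilizer, so a small ball around that point is disjoint from all its other translates. Tie a trefoil in the circle inside this ball, and extend the change to the translates using \eqref{eq:sym}. The result has the required type. It is a connected sum of $2n$ trefoils, so it is nontrivial. This completes the proof of Theorem \ref{thm:exist}.

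\begin{remark}\label{rem:necessary}
Given any free smooth action of $C_n$ on $S^3$, the preimage of an embedded loop generating $\pi_1(S^3/C_n)$ is an invariant knot. Tying trefoils as above makes it nontrivial. Theorem \ref{thm:main} therefore implies that the action is linear, which is the cyclic case of the spherical space form conjecture. Any proof of the classification must quote or reprove at least this much of Theorem \ref{thm:DL}.
\end{remark}

\end{document}
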